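# A short proof of the classification of precisely monotone sets in step two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morbidelli and Rigot proved that a measurable precisely monotone subset of the free step-2 rank-3 Carnot group is, up to its boundary, a sublevel set of a horizontally affine function. We give a short proof, based on the parallelogram law for affine functions. The only result quoted is the Cheeger–Kleiner theorem in the first Heisenberg group, which the original proof also uses. Measurability is not needed. A supplementary section extends the argument to all step-2 Carnot groups.

## 1. Introduction

Identify $\Lambda^1\mathbb R^3$ and $\Lambda^2\mathbb R^3$ with $\mathbb R^3$, so that wedge products become the cross product and the scalar product. The free step-2 rank-3 Carnot group is then $G=\mathbb R^3\times\mathbb R^3$, with
$$(x,y)(x',y')=(x+x',\;y+y'+x\times x').$$
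Write $[v]=(v,0)$. A *horizontal line* is a line $t\mapsto p[tv]$ with $p\in G$ and $v\neq0$. A set $E$ is *precisely monotone* if every horizontal line meets both $E$ and $E^c$ in connected sets. A function is *h-affine* if it is affine on every horizontal line. The same definitions apply in any step-2 Carnot group.

A horizontal line through $(x,y)$ has direction $(v,x\times v)$, and $\langle v,x\times v\rangle=0$. Hence the functions
$$\phi(x,y)=\alpha+\langle b,x\rangle+\langle c,y\rangle+d\,\langle x,y\rangle\qquad(\alpha,d\in\mathbb R,\ b,c\in\mathbb R^3)\tag{1}$$
are h-affine.

**Theorem 1.** *Let $E\subset G$ be precisely monotone. Then either $E=\emptyset$, or $E=G$, or there is a nonconstant function $\phi$ of the form (1) such that*
$$\operatorname{Int}E=\{\phi<0\},\qquad \overline E=\{\phi\le0\}.$$

### Previous results

Let $\mathbb H=\mathbb R^2\times\mathbb R$ be the first Heisenberg group, with law $(u,t)(u',t')=(u+u',\,t+t'+\det(u,u'))$. Cheeger and Kleiner introduced precisely monotone sets and proved the following.

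**Theorem CK** ([CK, Theorem 4.3]). *If $F\subset\mathbb H$ is precisely monotone, then $F=\emptyset$, or $F=\mathbb H$, or $C\subset F\subset\overline C$ for an open half-space $C$.*

Classifications by half-spaces were later obtained in the higher Heisenberg groups by Naor and Young [NY], and in $\mathbb H\times\mathbb R$ by Morbidelli [Mo]. The paper [Mo] also treats Métivier groups, assuming that $\partial E$ is not the whole group. Le Donne, Morbidelli and Rigot [LMR] determined all h-affine functions in step 2.

For measurable $E$, Theorem 1 is the main theorem of Morbidelli and Rigot [MR, Theorem 1.1]. Theirs is the only previous proof I know of. Besides Theorem CK, it uses a density estimate for horizontally convex sets and the intrinsic graph theorem of [Mo]. It determines $\partial E$ near a noncharacteristic point by comparing three graph representations. It then continues this description globally, using a separate study of the level sets of the functions (1). The authors leave open whether measurability is needed, and what happens in higher rank.

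### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. We show that on each slice $\{x\}\times\mathbb R^3$ the set $E$ is described by an affine function of $y$. After a normalization, the parallelogram law shows that the gradients $m(x)$ of these functions satisfy
$$m(x)-m(x')\parallel x-x'.$$
This forces $m(x)=c+dx$, which gives (1).

The argument needs no graph representation, no characteristic points and no local-to-global continuation. It quotes only Theorem CK, and it removes the measurability hypothesis. Section 5, which is not needed for Theorem 1, extends the classification to every rank.

## 2. The sign function

Fix a precisely monotone set $E\subset G$ and define
$$s=-1\ \text{ on }\operatorname{Int}E,\qquad s=0\ \text{ on }\partial E,\qquad s=1\ \text{ on }\operatorname{Int}E^c.$$
Theorem 1 says that $s=\operatorname{sgn}\phi$ for some $\phi\not\equiv0$ of the form (1). The constant functions correspond to $E=\emptyset$ and $E=G$.

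Call $s$ *sign-affine* on an affine subspace $A$ if $s|_A=\operatorname{sgn}f$ for an affine function $f$ on $A$, possibly constant or zero. We use two elementary facts about affine functions $f,g$ on an affine space.

**(A)** If $\operatorname{sgn}f=\operatorname{sgn}g$, then $f$ is a positive multiple of $g$. In particular, $f=g$ if they also have the same nonzero value at one point.

**(B)** If $\operatorname{sgn}f=\operatorname{sgn}g$ on a dense set $D$, then this holds everywhere. Indeed, $\{f>0\}$ is the interior of the closure of $\{f>0\}\cap D$, and likewise for $-f$, $g$ and $-g$.

The first lemma is known, and the broken-line argument in its proof comes from [CK, Proposition 4.6] and [Mo, Theorem 1.1]. Identity (2) replaces the openness theorem [Mo, Theorem 2.1].

**Lemma 1.** *The function $s$ is sign-affine on every horizontal line.*

*Proof.* Multiplying out gives
$$[v+u]\,[v-2u+w]\,[v+u-2w]\,[v+w]=(4v,\;2u\times w).\tag{2}$$
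It follows that every $g$ close to $[5v]$ is a product $[v_1]\cdots[v_5]$ with all $v_k$ close to $v$. Indeed, choose $v_5$ so that $g[v_5]^{-1}$ has the form $(4v,z)$. Then $v_5\to v$ and $z\to0$ as $g\to[5v]$. Write $z=2u\times w$ with $|u|=|w|=\sqrt{|z|/2}$, and apply (2).

*Claim: if $q$ lies strictly between $p\in\overline E$ and $r\in\operatorname{Int}E$ on a horizontal line, then $q\in\operatorname{Int}E$.*

Write $q=p[5v]$ and $r=p[Tv]$ with $T>5$. Take $p_0\in E$ close to $p$, and any $q'$ close to $q$. Factor $p_0^{-1}q'=[v_1]\cdots[v_5]$ as above, and put $p_k=p_{k-1}[v_k]$. The point $p_k$ lies on the horizontal segment from $p_{k-1}$ to $p_{k-1}[(T-k+1)v_k]$. The latter point is close to $r$, so it belongs to $E$. By induction all $p_k$ belong to $E$. Thus $q'=p_5\in E$, which proves the claim. The claim also holds for $E^c$.

Now restrict $s$ to a horizontal line. If $s$ vanishes nowhere or everywhere on it, then $s$ is constant there. Otherwise, exchanging $E$ and $E^c$ if necessary, parametrize the line so that $s(0)=0$ and $s(1)=-1$. The claim forces $s(t)=1$ for all $t<0$. The claim for $E^c$ then forces $s(t)=-1$ for all $t>0$. ∎

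For $n\in\mathbb R^3\setminus\{0\}$, the subgroup $H_n=n^\perp\times\mathbb Rn$ is a copy of $\mathbb H$. Left translations are affine maps that preserve horizontal lines, so Theorem CK applies in every coset $pH_n$. Restriction to such cosets is also used in [NY, Mo, MR].

A *null flat* is an affine subspace of $G$ all of whose direction vectors $(v,w)$ satisfy $\langle v,w\rangle=0$. For example, $\mathbb R^3\times\{y\}$ and $\{x\}\times\mathbb R^3$ are null flats.

**Lemma 2.** *The function $s$ is sign-affine on every null flat.*

*Proof.* We first show that $s$ is sign-affine on each coset $K=pH_n$. The sets $K_\pm=K\cap\{s=\pm1\}$ are open in $K$, and they are precisely monotone in $K$ by Lemma 1. By Theorem CK, each is empty, all of $K$, or an open half-space of $K$. If neither is a half-space, then $s$ is constant on $K$.

Suppose that $K_-$, say, is a half-space. Any two points of $K$ are joined by a chain of horizontal segments in $K$, so some horizontal line in $K$ meets both $K_-$ and its complement. This line crosses the boundary plane of $K_-$ at a point $z$, and by Lemma 1 it enters $K_+$ at $z$. Thus $K_+$ is a half-space disjoint from $K_-$ with $z$ in its closure. It is therefore the opposite half-space, and $s$ is sign-affine on $K$.

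Next, the null line through $p=(x,y)$ with direction $(v,w)$ is the left translate by $p$ of $\mathbb R(v,w')$, where $w'=w-x\times v$. Since $w'\perp v$, the vector $(v,w')$ lies in some $H_n$. So $s$ is sign-affine on every null line.

Finally, let $A$ be a null flat and put $Z=A\cap\{s=0\}$. The set $Z$ contains the line through any two of its points, so it is empty or an affine subspace. Also, $s$ is locally constant on $A\setminus Z$. If $Z=\emptyset$ or $Z=A$, then $s$ is constant on $A$. Otherwise $s$ takes both values $\pm1$ on a line joining a point of $Z$ to a point of $A\setminus Z$. Then $A\setminus Z$ is disconnected, so $Z$ is a hyperplane of $A$ and $s$ has opposite signs on its two sides. ∎

## 3. The boundary is not the whole group

In [MR], the following fact is obtained from measurability. We use instead Krener's maximal-dimension argument from control theory [Kr].

**Lemma 3.** *The function $s$ is not identically zero.*

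*Proof.* We may assume that $E$ is dense, since otherwise $s=1$ somewhere. We show that $E$ has an interior point.

For $i=1,2,3$ let $K_i=[e_i]H_{e_i}$. The map $K_i\times\mathbb R^3\to G$, $(k,v)\mapsto k[-v]$, sends $([e_i],e_i)$ to $0$ and is a local diffeomorphism there. Indeed, write $k=[e_i](u,te_i)$ with $u\perp e_i$. Up to a left translation, the map is $(u,t,v)\mapsto(u-v,\;te_i-u\times v)$. Its differential at $(0,0,e_i)$ is $(\dot u-\dot v,\;\dot te_i-\dot u\times e_i)$, which is injective.

Inverting, we get an open neighbourhood $O$ of $0$ and smooth maps $v_i:O\to\mathbb R^3$, with $v_i(0)=e_i$, such that
$$\pi_i(p)=p[v_i(p)]$$
defines an open map $O\to K_i$. We may assume that $v_1(p),v_2(p),v_3(p)$ form a basis for all $p\in O$.

By Theorem CK, the indicator function of $E\cap K_i$ is locally constant on $K_i$ outside a plane. After replacing $O$ by a smaller nonempty open set, we may therefore assume that each $\pi_i(O)$ lies in $E$ or in $E^c$. Put $\varepsilon_i=1$ in the first case and $\varepsilon_i=-1$ in the second. In both cases monotonicity gives
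$$F_i(p,t):=p[\varepsilon_i\,t\,v_i(p)]\in E\qquad\text{for }p\in E\cap O,\ 0\le t\le1.$$

Let $M$ be a nonempty smooth submanifold of $G$ contained in $E\cap O$, of the largest possible dimension. One exists, since a point is a submanifold. For $p\in M$, the vector $\partial_tF_i(p,0)$ is tangent to $M$. Otherwise $F_i$ would embed a neighbourhood of $(p,0)$ in $M\times\mathbb R$ into $O$, and the part with $t>0$ would give a submanifold of larger dimension inside $E\cap O$.

Since the $v_i(p)$ form a basis, the three horizontal vector fields $(e_j,\,x\times e_j)$ are tangent to $M$. Hence so are their brackets $(0,\,2e_j\times e_k)$. Thus $\dim M=6$, and $M$ is open. ∎

## 4. Proof of Theorem 1

By Lemma 3, $s(\cdot,y_0)\not\equiv0$ for some $y_0$. Translations in $y$ are left translations and preserve the form (1), so we may take $y_0=0$. By Lemma 2,
$$s(x,0)=\operatorname{sgn}a(x)$$
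for an affine function $a\not\equiv0$. The set $\Omega=\{a\ne0\}$ is open and dense in $\mathbb R^3$.

For $x\in\Omega$, apply Lemma 2 to $\{x\}\times\mathbb R^3$, and scale the resulting affine function so that its value at $y=0$ is $a(x)$. This gives a vector $m(x)$ with
$$s(x,y)=\operatorname{sgn}\big(a(x)+\langle m(x),y\rangle\big)\qquad(x\in\Omega,\ y\in\mathbb R^3).\tag{3}$$

**Step 1: $m(x)-m(x')$ is a multiple of $x-x'$.** Let $x,x'\in\Omega$ be distinct, let $\ell$ be the line through them, and let $y\neq 0$ be orthogonal to $x-x'$. The plane $\ell\times\mathbb Ry$ is null, so on it $s=\operatorname{sgn}f$ with $f$ affine. Scale $f$ so that $f(x,0)=a(x)$.

Fact (A) on the line $\ell\times\{0\}$ gives $f(x',0)=a(x')$. Then (3) and fact (A) on the lines $\{x\}\times\mathbb Ry$ and $\{x'\}\times\mathbb Ry$ give
$$f(x,y)-f(x,0)=\langle m(x),y\rangle,\qquad f(x',y)-f(x',0)=\langle m(x'),y\rangle.$$
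The two left sides are equal because $f$ is affine. So $m(x)-m(x')$ is orthogonal to every $y\perp x-x'$, as required.

**Step 2: $m(x)=c+dx$.** This is the classical description of dilatations in affine geometry. Fix $x_0\in\Omega$. By Step 1,
$$m(x)-m(x_0)=d(x)\,(x-x_0)\qquad(x\in\Omega\setminus\{x_0\})$$
for some scalars $d(x)$. By Step 1 again, $d(x)(x-x_0)-d(x')(x'-x_0)$ is a multiple of $(x-x_0)-(x'-x_0)$. Hence $d(x)=d(x')$ if $x_0,x,x'$ are not collinear. If they are collinear, compare both $x$ and $x'$ with a point of $\Omega$ off their line. So $d$ is constant, and $m(x)=c+dx$ with $c=m(x_0)-dx_0$.

**Step 3: conclusion.** The function $\phi(x,y)=a(x)+\langle c+dx,y\rangle$ has the form (1) and is not identically zero. Fix $y$. By Lemma 2, $s(\cdot,y)$ is the sign of an affine function. By (3), it agrees with the sign of the affine function $\phi(\cdot,y)$ on the dense set $\Omega$. By (B), they agree everywhere. Thus $s=\operatorname{sgn}\phi$ on $G$, and Theorem 1 is proved. ∎

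**Remark.** The nonfree rank-3 case [MR, Theorem 1.2] follows at once. Such a group is $G/(\{0\}\times N)$ for a subspace $N\ne\{0\}$. Apply Theorem 1 to the preimage of a precisely monotone set. For $k\in N$, the affine function $t\mapsto\phi(x,y+tk)$ has constant sign, so $\langle c+dx,k\rangle=0$ for all $x$. Hence $d=0$ and $c\perp N$. So $\phi$ descends to an affine function on the quotient.

## 5. Supplement: arbitrary rank

**Theorem 2.** *Let $E$ be a precisely monotone subset of a step-2 Carnot group. Then there is an h-affine polynomial $\phi\not\equiv0$ with $\operatorname{Int}E=\{\phi<0\}$ and $\overline E=\{\phi\le0\}$.*

In step 2, every monotone set in the almost-everywhere sense has a precisely monotone representative [Ri, Corollary 1.6]. So Theorem 2 also classifies those sets, up to sets of measure zero.

The free group of rank $n$ is $G_n=\mathbb R^n\times\Lambda^2\mathbb R^n$, with $\wedge$ in place of $\times$ in the group law. Identify it with $\Lambda^2\mathbb R^{n+1}$ by $(x,\omega)\mapsto e_0\wedge x+\omega$. Call a bivector *null* if it is decomposable, and define null flats as before. In $G_n$ the null vectors are
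$$(\lambda u,\;u\wedge v),\qquad \lambda\in\mathbb R,\quad u,v\in\mathbb R^n.$$

Call a function *null-affine* if it is affine on all null lines. Horizontal lines and coordinate lines are null. So a null-affine function is h-affine, and it is a multi-affine polynomial, that is, one of degree at most 1 in each coordinate.

Facts (A) and (B) hold for multi-affine polynomials. For (A), take a box on which $g\ne0$. The affine case shows that $f/g$ is constant along coordinate segments, hence on the box, and this polynomial identity extends everywhere. For (B), multi-affine polynomials are harmonic, so by the minimum principle $\{f>0\}$ is still the interior of its closure.

The next proposition replaces Section 4. It is analogous to Shult's theorem on hyperplanes of half-spin geometries [Sh], which we do not use.

**Proposition 4.** *If a function $s:\Lambda^2\mathbb R^{n+1}\to\{-1,0,1\}$ is sign-affine on every null flat, then $s=\operatorname{sgn}\phi$ for a null-affine function $\phi$.*

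*Proof.* We use induction on $n$. For $n\le2$ the whole space is a null flat. Let $n\geq3$. We may assume $s\not\equiv0$ and, after a Euclidean translation, $s(0,\cdot)\not\equiv0$.

By induction, $s(0,\omega)=\operatorname{sgn}a(\omega)$ for a null-affine $a\not\equiv 0$. The set $\Omega=\{a\ne0\}$ is open and dense. Each $\mathbb R^n\times\{\omega\}$ is a null flat, so
$$s(x,\omega)=\operatorname{sgn}\big(a(\omega)+\langle m(\omega),x\rangle\big)\qquad(\omega\in\Omega)$$
for some map $m:\Omega\to\mathbb R^n$. Apply the argument of Step 1 to the null plane $\mathbb Ru\times(\omega+\mathbb R\,u\wedge v)$, noting that $a$ is affine on the second factor. It gives
$$\langle m(\omega+u\wedge v),u\rangle=\langle m(\omega),u\rangle\qquad\text{whenever }\omega,\ \omega+u\wedge v\in\Omega.\tag{4}$$

*The map $m$ is affine on the intersection of $\Omega$ with each null line.* Suppose that $\omega$ and $\omega_t=\omega+t\,u\wedge v$ lie in $\Omega$, with $t\ne0$. Let $\sigma=w\wedge v$, with $w$ so small that $\omega+\sigma$ and $\omega_t+\sigma$ lie in $\Omega$. Three applications of (4) give
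$$\langle m(\omega),w+tu\rangle=\langle m(\omega_t+\sigma),w+tu\rangle=\langle m(\omega_t),w\rangle+t\langle m(\omega+\sigma),u\rangle.$$
Therefore
$$\Big\langle \frac{m(\omega_t)-m(\omega)}t,\;w\Big\rangle=\langle m(\omega)-m(\omega+\sigma),u\rangle.$$
The right side does not involve $t$. Comparing two values of $t$, for all small $w$, shows that the difference quotient is independent of $t$.

*The map $m$ extends to a polynomial map.* On an open box $I_1\times\dots\times I_D\subset\Omega$, where $D=\binom n2$, it is affine in each coordinate. So it agrees there with a multi-affine polynomial map $\tilde m$. A coordinate line that meets $\Omega$ has at most one point outside $\Omega$, because $a$ is affine on it. Induction on $k$ therefore gives $m=\tilde m$ on $\Omega\cap(\mathbb R^k\times I_{k+1}\times\dots\times I_D)$, and finally on $\Omega$.

By density, $\tilde m$ is affine on all null lines and satisfies (4) everywhere. Put $\phi(x,\omega)=a(\omega)+\langle\tilde m(\omega),x\rangle$. By (4),
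$$\phi(x+t\lambda u,\;\omega_t)=a(\omega_t)+\langle\tilde m(\omega_t),x\rangle+t\lambda\langle\tilde m(\omega),u\rangle,$$
so $\phi$ is null-affine. For fixed $x$, the induction hypothesis shows that $s(x,\cdot)$ is the sign of a multi-affine polynomial. It agrees with $\operatorname{sgn}\phi(x,\cdot)$ on $\Omega$, hence everywhere by (B). ∎

*Proof of Theorem 2.* We first treat $G_n$ by induction on $n$. The case $n=2$ is Theorem CK. For $n\ge3$, the proofs of Lemmas 1–3 apply with the following changes.

* **Lemma 1.** A small $z\in\Lambda^2\mathbb R^n$ is a sum of $D=\binom n2$ terms $2u\wedge w$ with $u,w$ small. Use (2) once for each term, and replace the five factors by $4D+1$ factors.
* **Lemma 2.** Use the Heisenberg subgroups $P\times\Lambda^2P$, where $P\subset\mathbb R^n$ is a 2-dimensional subspace. The null line through $p=(x,\omega)$ with direction $(\lambda u,u\wedge v)$ is the left translate by $p$ of $\mathbb R(\lambda u,\,u\wedge(v+\lambda x))$. So it lies in a coset of such a subgroup.
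* **Lemma 3.** Use the subgroups $e_i^\perp\times\Lambda^2e_i^\perp\cong G_{n-1}$ for $1\le i\le n$. The differential becomes $(\dot u-\dot v,\;\dot\omega-\dot u\wedge e_i)$, which is again injective. By Theorem 2 for $G_{n-1}$, the indicator function of $E\cap K_i$ is locally constant on a dense open subset of $K_i$. This is all that was needed from Theorem CK.

Proposition 4 now gives $s=\operatorname{sgn}\phi$ with $\phi$ null-affine, and Lemma 3 gives $\phi\not\equiv0$.

A general step-2 Carnot group of rank $n$ is $G_n/N$ for a subspace $N\subset\{0\}\times\Lambda^2\mathbb R^n$. The projection $\pi$ is linear and open, and the horizontal lines of the quotient are exactly the images of those of $G_n$. Hence $\pi^{-1}(E)$ is precisely monotone, with sign function $s\circ\pi$. So $s\circ\pi=\operatorname{sgn}\phi$ for a null-affine $\phi\not\equiv0$.

For $k\in N$, fact (A) gives $\phi(\cdot+k)=\lambda\phi$ with $\lambda>0$. Comparing the terms of top degree gives $\lambda=1$. Thus $\phi$ descends to the required h-affine polynomial on $G_n/N$. ∎

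## References

[CK] J. Cheeger and B. Kleiner, *Metric differentiation, monotonicity and maps to $L^1$*, Invent. Math. 182 (2010), 335–370.

[Kr] A. J. Krener, *A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems*, SIAM J. Control 12 (1974), 43–52.

[LMR] E. Le Donne, D. Morbidelli and S. Rigot, *Horizontally affine functions on step-2 Carnot algebras*, arXiv:2004.08129.

[Mo] D. Morbidelli, *On the inner cone property for convex sets in two-step Carnot groups, with applications to monotone sets*, Publ. Mat. 64 (2020), 391–421.

[MR] D. Morbidelli and S. Rigot, *Precisely monotone sets in step-2 rank-3 Carnot algebras*, arXiv:2106.13490.

[NY] A. Naor and R. Young, *Vertical perimeter versus horizontal perimeter*, Ann. of Math. 188 (2018), 171–279.

[Ri] S. Rigot, *Monotone sets and local minimizers for the perimeter in Carnot groups*, arXiv:2206.03094.

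[Sh] E. E. Shult, *Geometric hyperplanes of the half-spin geometries arise from embeddings*, Bull. Belg. Math. Soc. Simon Stevin 1 (1994).
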